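\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Sy}{\mathrm{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Constituents of Foulkes characters]{The number of irreducible constituents of a Foulkes character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1950, Foulkes conjectured that if $a\leq b$, then the permutation character of $\mathrm{S}_{ab}$ on partitions into $a$ blocks of size $b$ is contained in that on partitions into $b$ blocks of size $a$. In 2025, Lim conjectured the weaker statement that the second character has at least as many irreducible constituents as the first, counted with multiplicity. We prove Lim's conjecture, with strict inequality whenever $2\leq a<b$. Equivalently, the second action has more self-paired suborbits than the first. For large $a$, we show that the ratio of the two numbers is at least $(5/3)^{a(b-a)}$.
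\end{abstract}

\maketitle

\section{Introduction}

For positive integers $a$ and $b$, let $\Omega(a,b)$ be the set of partitions of $\{1,\dots,ab\}$ into $a$ blocks of size $b$. The permutation character $\phi_{a,b}$ of the symmetric group $\Sy_{ab}$ on $\Omega(a,b)$ is called a \emph{Foulkes character}. It corresponds to the plethysm $h_a[h_b]$ of complete symmetric functions. We write
\[
t(a,b):=\sum_{\lambda\vdash ab}\langle\phi_{a,b},\chi^\lambda\rangle
\]
for the number of its irreducible constituents, counted with multiplicity. This is also the number of self-paired suborbits of $\Sy_{ab}$ on $\Omega(a,b)$, see Subsection~\ref{sub:int}.

Foulkes' conjecture~\cite{Foulkes} from 1950 asserts that $\langle\phi_{a,b},\chi^\lambda\rangle\leq\langle\phi_{b,a},\chi^\lambda\rangle$ for all $\lambda$ whenever $a\leq b$. It was proved for $a=2$ by Thrall~\cite{Thrall}, for $a=3$ by Dent and Siemons~\cite{DS}, for $a=4$ by McKay~\cite{McKay} using~\cite{MN}, and for $a=5$ by Cheung, Ikenmeyer and Mkrtchyan~\cite{CIM}. Evseev, Paget and Wildon~\cite{EPW} verified it for $a+b\leq19$, and Brion~\cite{Brion} proved it for $b$ sufficiently large in terms of $a$. Two recent preprints~\cite{OAI1,OAI2} treat the cases $a=6$ and $b\geq a(a-1)$.

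Lim~\cite{Lim} expressed $t(a,b)$ as a number of equivalence classes of integer matrices, and posed the following consequence of Foulkes' conjecture as a problem about such matrices.

\begin{conjecture}[{\cite[Conjecture~1.6]{Lim}}]\label{conj}
If $a\leq b$, then $t(a,b)\leq t(b,a)$.
\end{conjecture}

For fixed $a$, the growth of $t(a,b)$ as $b\to\infty$ is determined in~\cite{FZ,Lim}, and a closely related family of matrices is enumerated asymptotically in~\cite{MM}. To our knowledge, however, Conjecture~\ref{conj} was known only where Foulkes' conjecture is known. This leaves all pairs with $10\leq a<b<a(a-1)$, among others. The conjecture is trivial if $a=1$ or $a=b$, and so it is settled by our main result.

\begin{theorem}\label{th:main}
Let $2\leq a<b$. Then $t(a,b)<t(b,a)$. That is, $\Sy_{ab}$ has more self-paired suborbits on $\Omega(b,a)$ than on $\Omega(a,b)$.
\end{theorem}

The gap is exponential even when $b=a+1$.

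\begin{theorem}\label{th:gap}
There is a constant $a_0$ such that $t(b,a)\geq(5/3)^{a(b-a)}\,t(a,b)$ whenever $a_0\leq a<b$.
\end{theorem}

The generalized Foulkes conjecture (see Vessenes~\cite{Vessenes}) predicts that $\phi_{a,b}$ is contained in $\phi_{c,d}$ whenever $ab=cd$ and $a\leq c\leq b$. Our proof gives the corresponding numerical statement for $a\geq7$.

\begin{theorem}\label{th:general}
Let $a,b,c,d$ be integers with $ab=cd$ and $7\leq a<c<b$. Then $t(a,b)<t(c,d)$.
\end{theorem}

These theorems concern sums of multiplicities, and they do not prove Foulkes' conjecture itself. For Theorem~\ref{th:main} we quote the published cases $a\leq5$ and $a+b\leq19$ of Foulkes' conjecture, some of which were established by computer. The remaining calculations can be done by hand, and~\cite{OAI1,OAI2} are not used.

\section{Preliminaries}

Let $\NN=\{0,1,2,\dots\}$. For an integer vector $\bx$, denote by $|\bx|$ the sum of its entries. We write $\be_i$ for the $i$th unit vector and $(m^n)$ for the vector with $n$ entries equal to $m$. A vector is \emph{balanced} if any two of its entries differ by at most $1$. For $N\geq1$ and $k\geq0$, set
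\[
K_N(k):=\{\bx\in\NN^N\mid|\bx|=k\},\qquad R_N(k):=|K_N(k)|=\binom{k+N-1}{k},
\]
and set $R_N(-1):=0$. All matrices that we count have entries in $\NN$.

\subsection{Intersection matrices}\label{sub:int}
\ \vspace{1mm}

Let $\calM(a,b)$ be the set of $a\times a$ matrices whose row and column sums all equal $b$. Two such matrices are \emph{equivalent} if one is obtained from the other by permuting rows and permuting columns. For $\sigma\in\Sy_a$, let
\[
\calM_\sigma(a,b):=\{A\in\calM(a,b)\mid A_{ij}=A_{\sigma(j),i}\text{ for all }i,j\}.
\]
For $\sigma=1$, this is the set of symmetric matrices in $\calM(a,b)$.

\begin{lemma}[{\cite[Theorem~1.4]{Lim}}]\label{lm:Lim}
The number of equivalence classes in $\calM(a,b)$ that are closed under transposition is $t(a,b)$, and
\[
t(a,b)=\frac{1}{a!}\sum_{\sigma\in\Sy_a}|\calM_\sigma(a,b)|.
\]
\end{lemma}

The members of $\calM(a,b)$ are exactly the intersection matrices $(|V_i\cap W_j|)$ of pairs of partitions $\{V_1,\dots,V_a\}$ and $\{W_1,\dots,W_a\}$ in $\Omega(a,b)$. By~\cite[Lemma~2.9]{YFX}, equivalence classes correspond to suborbits, and a suborbit is self-paired precisely when its class is closed under transposition. Hence $t(a,b)$ counts the self-paired suborbits, including the trivial one.

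\subsection{Schur-concave functions}
\ \vspace{1mm}

A \emph{transfer} replaces a vector $\bx$ by $\bx-\be_i+\be_j$, where $x_i>x_j$. A real function on $K_N(k)$ or on $\ZZ^N$ is \emph{Schur-concave} if it is symmetric and does not decrease under transfers. If two coordinates vary with fixed sum, then such a function is nonincreasing in their absolute difference. Among the vectors with a given sum, it attains its maximum at the balanced ones.

The next lemma is an instance of Harris's correlation inequality for monotone Markov processes~\cite{Harris}. We include a proof.

\begin{lemma}\label{lm:corr}
Let $f$ and $g$ be Schur-concave functions on $K_N(k)$, and let $\EE$ denote the average over $K_N(k)$. Then $\EE(fg)\geq\EE(f)\,\EE(g)$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. For functions $F$ on $K_N(k)$ and $G$ on $K_N(k-1)$, define functions $UF$ on $K_N(k-1)$ and $DG$ on $K_N(k)$ by
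\[
(UF)(\bx)=\sum_{j}\frac{x_j+1}{k+N-1}F(\bx+\be_j),\qquad
(DG)(\bx)=\sum_{j:\,x_j>0}\frac{x_j}{k}G(\bx-\be_j).
\]
We claim that $U$ and $D$ preserve Schur-concavity. They preserve symmetry, so it suffices to compare the values at $\bx$ and $\bx'=\bx-\be_1+\be_2$ when $\delta:=x_1-x_2\geq2$. In either sum, a term with $j\geq3$ does not decrease when $\bx$ is replaced by $\bx'$. The terms with $j\in\{1,2\}$ have the same total weight at $\bx$ and at $\bx'$. The first two coordinates of their arguments have absolute difference $\delta+1$ or $\delta-1$ at $\bx$, and $\delta-1$ or $|\delta-3|$ at $\bx'$. Since $|\delta-3|\leq\delta-1$, the claim follows.

Let $P=DU$. This is a stochastic matrix, whose nonzero off-diagonal entries are
\[
P(\bx,\bx-\be_i+\be_j)=\frac{x_i(x_j+1)}{k(k+N-1)}\qquad(i\neq j,\ x_i>0).
\]
It is symmetric and irreducible with positive diagonal, and so $P^nf\to\EE(f)$ as $n\to\infty$. If $\bx\neq\by$ and $P(\bx,\by)>0$, then one of $\bx$ and $\by$ is obtained from the other by a transfer. Hence every Schur-concave $F$ satisfies
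\[
\EE(Fg)-\EE((PF)g)=\frac{1}{2R_N(k)}\sum_{\bx,\by}P(\bx,\by)(F(\bx)-F(\by))(g(\bx)-g(\by))\geq0.
\]
Taking $F=P^nf$, we see that the sequence $\EE((P^nf)g)$ is nonincreasing. Its first term is $\EE(fg)$ and its limit is $\EE(f)\,\EE(g)$.
\end{proof}

\begin{lemma}\label{lm:sum}
Let $w$ be a Schur-concave function on $K_N(i+j)$. Then
\[
\sum_{\by\in K_N(i)}\ \sum_{\by'\in K_N(j)}w(\by+\by')\geq\frac{R_N(i)R_N(j)}{R_N(i+j)}\sum_{\bx\in K_N(i+j)}w(\bx).
\]
\end{lemma}

\begin{proof}
Let $\nu(\bx)$ be the number of pairs $(\by,\by')$ on the left with $\by+\by'=\bx$. It is the coefficient of $z^i$ in $G_{x_1}\cdots G_{x_N}$, where $G_n=1+z+\dots+z^n$. For $p\geq q+2$ we have
\[
G_{p-1}G_{q+1}-G_pG_q=z^{q+1}+\dots+z^{p-1},
\]
and so $\nu$ is Schur-concave. Since $\sum_{\bx}\nu(\bx)=R_N(i)R_N(j)$, the result follows from Lemma~\ref{lm:corr} applied to $\nu$ and $w$.
\end{proof}

\subsection{Symmetric matrices}
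\ \vspace{1mm}

For $\bv\in\ZZ^n$, let $\calS(\bv)$ be the set of symmetric $n\times n$ matrices with row sums $v_1,\dots,v_n$, and let $S(\bv)=|\calS(\bv)|$. Thus $S(\bv)=0$ if $\bv$ has a negative entry, and $S$ takes the value $1$ on the empty vector. Adding $1$ to a diagonal entry shows that $S$ is nondecreasing in each coordinate. Deleting the first row and column gives
\begin{equation}\label{eq:row}
S(m,\bv)=\sum_{\bx\in\NN^n,\ |\bx|\leq m}S(\bv-\bx).
\end{equation}
The following fact is standard.

\begin{lemma}\label{lm:Sconcave}
The function $S$ is Schur-concave on $\ZZ^n$.
\end{lemma}

\begin{proof}
Clearly $S$ is symmetric, and we only need to consider transfers applied to $\bv\in\NN^n$. By the RSK correspondence~\cite[Section~7.13]{Stanley}, $S(\bv)$ is the sum of the coefficients in the Schur expansion of $h_{v_1}\cdots h_{v_n}$. For $p\geq q+2$, the Jacobi--Trudi identity gives $h_{p-1}h_{q+1}-h_ph_q=s_{(p-1,q+1)}$. The lemma now follows from Pieri's rule.
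\end{proof}

For positive real numbers $b$ and $x$, set
\[
\varphi_b(x):=(1+b/x)^x.
\]
As a function of $x$, this is increasing and log-concave.

\begin{lemma}\label{lm:growth}
For positive integers $b$ and $N$, we have $S(b^{N+1})\geq\frac12\varphi_b(N)\,S(b^N)$.
\end{lemma}

\begin{proof}
Let $\bv\in\NN^N$ with $v_1\geq1$, and let $w(\bx)=S(v_2-x_2,\dots,v_N-x_N)$ for $\bx\in\NN^N$. Then $w$ is nonincreasing in each coordinate, and~\eqref{eq:row} gives
\begin{align*}
v_1S(\bv)=\sum_{\bx\in K_N(v_1)}\sum_ix_i\,w(\bx)
&=\sum_{\by\in K_N(v_1-1)}\sum_i(y_i+1)\,w(\by+\be_i)\\
&\leq(v_1+N-1)\,S(\bv-\be_1).
\end{align*}
By symmetry, $S(\bv)/\prod_jR_N(v_j)$ is therefore nonincreasing in each coordinate on $\NN^N$.

Note that $\sum_{x=0}^bR_N(b-x)=R_{N+1}(b)=(1+b/N)R_N(b)$. Let $X_1,\dots,X_N$ be independent random variables with $\PP(X_j=x)=R_N(b-x)/R_{N+1}(b)$ for $0\leq x\leq b$. Using~\eqref{eq:row} again, we obtain
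\[
\frac{S(b^{N+1})}{S(b^N)}\geq\sum_{\bx\in\NN^N,\ |\bx|\leq b}\ \prod_{j=1}^N\frac{R_N(b-x_j)}{R_N(b)}=\varphi_b(N)\,\PP(X_1+\dots+X_N\leq b).
\]
For $0\leq x\leq b$,
\[
\PP(X_j\geq x)=\frac{R_{N+1}(b-x)}{R_{N+1}(b)}=\prod_{i=0}^{x-1}\frac{b-i}{b-i+N}\leq\Big(\frac{b}{b+N}\Big)^x.
\]
Thus $X_j$ is stochastically dominated by the number of failures before the first success in independent trials with success probability $N/(b+N)$. It follows that $\PP(X_1+\dots+X_N\leq b)$ is at least the probability of $N$ or more successes in $b+N$ such trials. This is at least $1/2$, because a binomial distribution with integer mean has median equal to its mean~\cite{KB}.
\end{proof}

\section{Strategy of the proof}

We compare $t(a,b)$ with $t(c,d)$, where $ab=cd$; Theorems~\ref{th:main} and~\ref{th:gap} concern the case $(c,d)=(b,a)$. After removing small parameters, we show that $t(a,b)$ is less than three times the contribution of the identity in Lemma~\ref{lm:Lim}. We then pass from symmetric $a\times a$ matrices to symmetric $c\times c$ matrices by splitting one row at a time. To make up for the factorials in Lemma~\ref{lm:Lim}, the step from $n$ rows to $n+1$ rows has to gain a factor of more than $n+1$ on average.

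\subsection{Reduction to large parameters}
\ \vspace{1mm}

\begin{lemma}\label{lm:small}
Theorem~$\ref{th:main}$ holds if $a\leq5$ or $a+b\leq19$.
\end{lemma}

\begin{proof}
By~\cite{Thrall,DS,McKay,CIM} and~\cite[Section~5]{EPW}, in these cases $\langle\phi_{a,b},\chi^\lambda\rangle\leq\langle\phi_{b,a},\chi^\lambda\rangle$ for all $\lambda$. So it suffices to show that $\phi_{a,b}\neq\phi_{b,a}$. We have $\phi_{b,a}(1)/\phi_{a,b}(1)=(b!)^{a-1}/(a!)^{b-1}$. This exceeds $1$, since the geometric mean of $2,\dots,b$ exceeds that of $2,\dots,a$.
\end{proof}

In the situation of Theorem~\ref{th:general}, the integer $(c-a)(d-a)=a(a+b-c-d)$ is positive. Hence $a+b>c+d$ and
\begin{equation}\label{eq:cd}
(c-a)(d-a)\geq a\geq7,
\end{equation}
which gives $a+b>2a+6\geq20$. For all three theorems, we may therefore work under the following hypothesis.

\begin{hypothesis}\label{hy}
Let $a,b,c,d$ be integers such that $ab=cd$, $6\leq a<c\leq b$ and $a+b\geq20$.
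\end{hypothesis}

Note that then $d\geq a$, and $ab\geq6(a+b)-36\geq84$.

\subsection{Reduction to symmetric matrices}
\ \vspace{1mm}

We bound the terms with $\sigma\neq1$ in Lemma~\ref{lm:Lim}, as one does in the asymptotic enumeration of unlabelled graphs (see~\cite[Chapter~9]{HP}). The numbers of orbits in the next proof also appear in the degree formula of~\cite[Section~4.1]{Lim}.

\begin{lemma}\label{lm:sigma}
Let $\sigma\in\Sy_a$ have $a-r$ cycles, counting fixed points, where $r\geq1$. Then
\[
|\calM_\sigma(a,b)|\leq\varphi_b(\min\{r,a-r\})^{r/2}\,S(b^{a-r}).
\]
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_{a-r}$ be the cycles of $\sigma$, let $\ell_x=|C_x|$, and let $g_{xy}=\gcd(\ell_x,\ell_y)$. Each $A\in\calM_\sigma(a,b)$ is constant on the orbits of the map $\pi\colon(i,j)\mapsto(\sigma(j),i)$, whose square is $(i,j)\mapsto(\sigma(i),\sigma(j))$. For $x\neq y$, the set $(C_x\times C_y)\cup(C_y\times C_x)$ consists of $g_{xy}$ orbits of $\pi$, each of which meets every row indexed by $C_x\cup C_y$. Identify $C_x$ with $\ZZ/\ell_x\ZZ$ so that $\sigma$ adds $1$. Then the orbits of $\pi^2$ on $C_x\times C_x$ are indexed by $\delta=i-j$, and $\pi$ sends $\delta$ to $1-\delta$. Hence $C_x\times C_x$ consists of $\lceil\ell_x/2\rceil$ orbits of $\pi$, each of which meets every row indexed by $C_x$.

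For $x\neq y$, let $Z_{xy}$ be the sum of the values of $A$ on the above $g_{xy}$ orbits, taking one value for each orbit. Let $Z_{xx}=b-\sum_{y\neq x}Z_{xy}$. Considering a row of $A$ indexed by $C_x$, we see that every entry of $A$ in $C_x\times C_x$ is at most $Z_{xx}$. In particular $Z_{xx}\geq0$, and so $Z\in\calS(b^{a-r})$.

Now fix $Z$. To recover $A$, it suffices to know $g_{xy}-1$ values in $\{0,\dots,Z_{xy}\}$ for each pair $x<y$, and $\lceil\ell_x/2\rceil-1$ values in $\{0,\dots,Z_{xx}\}$ for each $x$. Indeed, the remaining values are determined by $Z$ and the row sums of $A$. Since $\lceil\ell_x/2\rceil-1\leq(g_{xx}-1)/2$, the number of possibilities for $A$ is at most
\[
\prod_x\prod_y(Z_{xy}+1)^{(g_{xy}-1)/2}\leq\prod_x\Big(\prod_{y:\,\ell_y>1}(Z_{xy}+1)\Big)^{(\ell_x-1)/2}.
\]
Let $\tau$ be the number of cycles of length greater than $1$, so that $1\leq\tau\leq\min\{r,a-r\}$. By the AM--GM inequality, each inner product on the right is at most $\varphi_b(\tau)$. As $\sum_x(\ell_x-1)=r$, the lemma follows.
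\end{proof}

\begin{lemma}\label{lm:three}
Suppose that Hypothesis~$\ref{hy}$ holds. Then $t(a,b)<3S(b^a)/a!$.
\end{lemma}

\begin{proof}
Let $1\leq r\leq a-1$. By Lemma~\ref{lm:growth} and the log-concavity of $\varphi_b$,
\[
\frac{S(b^a)}{S(b^{a-r})}\geq2^{-r}\prod_{N=a-r}^{a-1}\varphi_b(N)\geq2^{-r}\big(\varphi_b(a-1)\varphi_b(a-r)\big)^{r/2}.
\]
The number of permutations in $\Sy_a$ with $a-r$ cycles is the coefficient of $z^r$ in $\prod_{i=1}^{a-1}(1+iz)$, which is at most $\binom a2^r/r!$. Set
\[
\mu=\frac{a(a-1)}{\sqrt{\varphi_b(a-1)}},\qquad\theta_r=\frac{\varphi_b(\min\{r,a-r\})}{\varphi_b(a-r)}\leq1.
\]
Then Lemmas~\ref{lm:Lim} and~\ref{lm:sigma} yield
\[
\frac{a!\,t(a,b)}{S(b^a)}\leq B(a,b):=1+\sum_{r=1}^4\frac{\mu^r\theta_r^{r/2}}{r!}+\sum_{r\geq5}\frac{\mu^r}{r!}.
\]

The derivative of $\log\varphi_b(x)$ with respect to $b$ is $x/(x+b)$, which is positive and increasing in $x$. Hence $\mu$ and the $\theta_r$ are nonincreasing in $b$. For $6\leq a\leq9$, this gives $B(a,b)\leq B(a,20-a)$.

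Next let $a\geq10$. Then $b\geq11$, and so $\theta_r\leq\varphi_{11}(r)/\varphi_{11}(10-r)$ for $r\leq4$. Moreover, $\mu$ is at most its value at $b=a+1$. When $a$ increases by $1$, the number
\[
\varphi_{a+1}(a-1)=2^{a-1}\Big(1+\frac1{a-1}\Big)^{a-1}
\]
at least doubles, while $a(a-1)$ is multiplied by at most $11/9<\sqrt2$. Thus $\mu$ is at most its value at $(a,b)=(10,11)$, and we conclude that $B(a,b)\leq B(10,11)$.

It remains to consider five pairs $(a,b)$, and Table~\ref{tb:B} shows that $B(a,b)<3$ for each of them.
\end{proof}

\begin{table}[ht]
\caption{Upper bounds for $\mu$, $\theta_r$ and $B(a,b)$}\label{tb:B}
\[
\begin{array}{ccccccc}\hline
(a,b)&\mu&\theta_1&\theta_2&\theta_3&\theta_4&B(a,b)\\\hline
(6,14)&1.066&0.019&0.157&1&1&1.52\\
(7,13)&1.323&0.014&0.094&0.465&1&1.55\\
(8,12)&1.700&0.012&0.068&0.276&1&1.92\\
(9,11)&2.263&0.012&0.057&0.197&0.590&2.73\\
(10,11)&2.476&0.010&0.042&0.137&0.383&2.992\\\hline
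\end{array}
\]
\end{table}

For $a\leq n\leq b$, let $u(n)$ be the value of $S$ at a balanced vector with $n$ entries and sum $ab$. Then $u(a)=S(b^a)$ and $u(c)=S(d^c)$. Lemma~\ref{lm:Lim} gives $t(c,d)\geq u(c)/c!$, and so, under Hypothesis~\ref{hy}, Lemma~\ref{lm:three} implies
\begin{equation}\label{eq:chain}
\frac{t(c,d)}{t(a,b)}>\frac13\prod_{n=a}^{c-1}\frac{u(n+1)}{(n+1)\,u(n)}.
\end{equation}

\subsection{Splitting a row}
\ \vspace{1mm}

For $N\geq1$ and $j\geq0$, set
\[
\beta_N(j):=\frac{R_N(\lfloor j/2\rfloor)\,R_N(\lceil j/2\rceil)}{R_N(j)}.
\]
This is the average number of ways to write a vector in $K_N(j)$ as a sum of vectors in $K_N(\lfloor j/2\rfloor)$ and $K_N(\lceil j/2\rceil)$. The next lemma is the main step of the proof. Part~(a) bounds the gain from splitting a row in terms of its diagonal entry, and part~(b) shows that this entry is usually small.

\begin{lemma}\label{lm:split}
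Let $n\geq3$, and let $\bv=(m,\bv')\in\NN^n$ be balanced with largest entry $m\geq1$. Choose $A\in\calS(\bv)$ uniformly at random, and let $L=\lfloor A_{11}/2\rfloor$. Then the following hold:
\begin{enumerate}[\rm (a)]
\item $S(\lfloor m/2\rfloor,\lceil m/2\rceil,\bv')\geq S(\bv)\cdot\EE\big((L+1)\beta_{n-1}(m-2L)\big)$;
\item $\EE(L)\leq m/(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=n-1$, $R=R_N$, $p=\lfloor m/2\rfloor$ and $q=\lceil m/2\rceil$. For $0\leq k\leq m$, the number of matrices in $\calS(\bv)$ with $A_{11}=m-k$ is
\[
M(k):=\sum_{\bx\in K_N(k)}S(\bv'-\bx).
\]
If $x_i\geq x_j+2$, then $v'_j-x_j>v'_i-x_i$ as $\bv'$ is balanced. Replacing $\bx$ by $\bx-\be_i+\be_j$ then applies a transfer to $\bv'-\bx$, and so does not decrease $S(\bv'-\bx)$, by Lemma~\ref{lm:Sconcave}. Consequently, the function $w$ obtained by averaging $S(\bv'-\bx)$ over all permutations of the coordinates of $\bx$ is Schur-concave. Neither side of the inequality in Lemma~\ref{lm:sum} is changed by such averaging, so that inequality holds for the function $\bx\mapsto S(\bv'-\bx)$.

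Consider a matrix in $\calS(p,q,\bv')$, and let $\by$ and $\by'$ consist of the last $N$ entries of its first and second rows. If $|\by|=i$ and $|\by'|=j$, then there are $\min\{p-i,q-j\}+1$ choices for the upper left $2\times2$ block and $S(\bv'-\by-\by')$ choices for the lower right $N\times N$ block. Therefore,
\begin{equation}\label{eq:split}
S(p,q,\bv')\geq\sum_{i=0}^p\sum_{j=0}^q\big(\min\{p-i,q-j\}+1\big)\frac{R(i)R(j)}{R(i+j)}\,M(i+j).
\end{equation}

Fix $k$, and let $\ell=\lfloor(m-k)/2\rfloor$, $P=p-\ell$, $Q=q-\ell$ and $J=P+Q=m-2\ell$. Then $k=J$ or $J-1$. If $k=J$, then the term $(i,j)=(P,Q)$ of~\eqref{eq:split} equals $(\ell+1)\beta_N(J)M(k)$. If $k=J-1$, then we use the terms $(P-1,Q)$ and $(P,Q-1)$, the first being absent when $P=0$. Since $R(x-1)=xR(x)/(x+N-1)$ for $x\geq0$, their sum is
\[
(\ell+1)\beta_N(J)M(k)\cdot\frac{J+N-1}{J}\Big(\frac{P}{P+N-1}+\frac{Q}{Q+N-1}\Big),
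\]
which is again at least $(\ell+1)\beta_N(J)M(k)$. Summing over $k$ proves part~(a).

For part~(b), let $j\neq1$ and $x\geq1$. Coordinates $1$ and $j$ differ by at least $2x-1$ in $\bv-2x\be_1$, and by at most $1$ in $\bv-x\be_1-x\be_j$. So Lemma~\ref{lm:Sconcave} gives
\[
\PP(L\geq x)=\frac{S(\bv-2x\be_1)}{S(\bv)}\leq\frac{S(\bv-x\be_1-x\be_j)}{S(\bv)}=\PP(A_{1j}\geq x).
\]
Hence $\EE(L)\leq\EE(A_{1j})$ for every $j\neq1$. Since $A_{11}\geq2L$ and the first row has sum $m$, it follows that $m\geq(n+1)\EE(L)$.
\end{proof}

In Section~\ref{sec:near} we combine~\eqref{eq:chain} with Lemma~\ref{lm:split} to treat the case $c<4d$. The case $c\geq4d$ only needs a rough count, which is given in Section~\ref{sec:far}.

\section{Parameters of comparable size}\label{sec:near}

We assume Hypothesis~\ref{hy} throughout this section. For $a\leq n<b$, let $m_n=\lceil ab/n\rceil$, and note that $m_n\geq a+1$. Since $S$ is largest at balanced vectors, Lemma~\ref{lm:split} provides a random integer $L$ with $0\leq L\leq m_n/2$ such that
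\begin{equation}\label{eq:step}
\frac{u(n+1)}{u(n)}\geq\EE\big((L+1)\beta_{n-1}(m_n-2L)\big)\quad\text{and}\quad\EE(L)\leq\frac{m_n}{n+1}.
\end{equation}

\subsection{An explicit bound}
\ \vspace{1mm}

For positive integers $N$ and $m$, set
\[
\kappa(N,m):=\min\Big\{\frac{(\ell+1)\beta_N(m-2\ell)}{m-2\ell}\ \Big|\ \ell\in\NN,\ \ell<m/2\Big\}.
\]

\begin{lemma}\label{lm:mono}
The numbers $\beta_N(j)$ and $\kappa(N,j)$ are nondecreasing in $N$. If $N\geq5$ and $j\geq4$, then $\beta_N(j+2)/(j+2)\geq\beta_N(j)/j$ and $\kappa(N,j+2)\geq\kappa(N,j)$.
\end{lemma}

\begin{proof}
Let $P=\lfloor j/2\rfloor$ and $Q=\lceil j/2\rceil$. The first assertion follows from
\[
\beta_N(j)=\binom jP\prod_{i=0}^{P-1}\frac{N+i}{N+Q+i}.
\]
Now let $N\geq5$ and $j\geq4$. The ratio
\[
\frac{\beta_N(j+2)}{\beta_N(j)}=\frac{(P+N)(Q+N)(j+1)(j+2)}{(j+N)(j+N+1)(P+1)(Q+1)}
\]
is nondecreasing in $N$. By the convexity of $x\mapsto\log(1+4/x)$, its value at $N=5$ is at least
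\[
\Big(\frac{j+10}{j+2}\Big)^2\frac{(j+1)(j+2)}{(j+5)(j+6)}=\frac{j+2}{j}\cdot\frac{j(j+10)}{(j+2)(j+5)}\cdot\frac{(j+1)(j+10)}{(j+2)(j+6)}\geq\frac{j+2}{j}.
\]
This proves the inequality for $\beta_N$. It shows that the term $\ell=0$ in $\kappa(N,j+2)$ is at least the term $\ell=0$ in $\kappa(N,j)$. Each term $\ell\geq1$ in $\kappa(N,j+2)$ exceeds the term $\ell-1$ in $\kappa(N,j)$, and so $\kappa(N,j+2)\geq\kappa(N,j)$.
\end{proof}

\begin{table}[ht]
\caption{Lower bounds for $\kappa(N,m)$}\label{tb:kappa}
\[
\begin{array}{cc|cc|cc}\hline
(N,m)&\kappa(N,m)&(N,m)&\kappa(N,m)&(N,m)&\kappa(N,m)\\\hline
(11,7)&2.10&(5,12)&2.01&(8,10)&3.22\\
(8,8)&2.11&(5,13)&2.23&(9,11)&4.09\\
(8,9)&2.53&(7,11)&3.13&(9,12)&5.11\\\hline
\end{array}
\]
\end{table}

Table~\ref{tb:kappa} is obtained directly from the definition. The minimum is attained at $\ell=4$ for the pairs $(9,11)$ and $(9,12)$, and at $\ell=0$ for the others.

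\begin{lemma}\label{lm:ratio}
Let $\kappa_0=2$ if $a\leq8$, let $\kappa_0=3$ if $a=9$, and let $\kappa_0=4$ if $a\geq10$. Set $h=c-a$ and $\eta=4cd/(a+c+1)^2$. If
\begin{equation}\label{eq:goal}
(\kappa_0\eta)^h\geq3+\frac{3h}{a-1},
\end{equation}
then $t(a,b)<t(c,d)$.
\end{lemma}

\begin{proof}
Let $a\leq n<c$, and write $N=n-1$ and $m=m_n$. Since $n\geq6$, $m\geq7$ and $nm\geq ab\geq84$, one of the following holds:
\begin{itemize}
\item $m=7$ and $N\geq11$;
\item $m\in\{8,9,10\}$ and $N\geq8$;
\item $m=11$ and $N\geq7$;
\item $m\geq12$ and $N\geq5$.
\end{itemize}
Moreover, $N\geq8$ and $m\geq10$ if $a=9$, while $N\geq9$ and $m\geq11$ if $a\geq10$. In every case, Lemma~\ref{lm:mono} and Table~\ref{tb:kappa} give $\kappa(N,m)\geq\kappa_0$. Thus~\eqref{eq:step} implies
\[
\frac{u(n+1)}{u(n)}\geq\kappa_0\,\EE(m-2L)\geq\kappa_0m\,\frac{n-1}{n+1}\geq\frac{\kappa_0cd}{n+1}\cdot\frac{n-1}{n}.
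\]
By the AM--GM inequality, $\prod_{n=a}^{c-1}(n+1)\leq((a+c+1)/2)^h$. Substituting in~\eqref{eq:chain}, we obtain
\[
\frac{t(c,d)}{t(a,b)}>\frac{a-1}{3(c-1)}\,(\kappa_0\eta)^h,
\]
and the right side is at least $1$ by~\eqref{eq:goal}.
\end{proof}

\subsection{The case $c=b$}
\ \vspace{1mm}

\begin{lemma}\label{lm:near}
Suppose $b<4a$. Then $t(a,b)<t(b,a)$.
\end{lemma}

\begin{proof}
We verify~\eqref{eq:goal} with $h=b-a$ and $\eta=4ab/(a+b+1)^2$. From $a+b\geq20$ we deduce that $a\geq10-h/2$ and
\[
\eta=\frac{(a+b)^2-h^2}{(a+b+1)^2}\geq\frac{400-h^2}{441}.
\]
This gives the first four rows of Table~\ref{tb:cases}. For fixed $a$, the number $\eta$ is decreasing in $b\geq a+1$. If $h\leq12$, then $b\leq3a$, and so $\eta\geq12a^2/(4a+1)^2>0.69$. This gives the fifth row. Finally, $b\leq4a-1$ implies $\eta\geq4(4a-1)/(25a)>0.61$ and $3+3h/(a-1)\leq12+6/(a-1)\leq13.2$, which gives the last row. In every row, \eqref{eq:goal} holds.
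\end{proof}

\begin{table}[ht]
\caption{Verification of~\eqref{eq:goal} for $c=b<4a$}\label{tb:cases}
\[
\begin{array}{cccccc}\hline
h&a\geq&\kappa_0\geq&\eta\geq&(\kappa_0\eta)^h\geq&3+3h/(a-1)\leq\\\hline
1&10&4&0.90&3.6&3.34\\
2&9&3&0.89&7.1&3.75\\
3,4&8&2&0.87&5.2&4.72\\
5,6,7&7&2&0.79&9.8&6.5\\
8,\dots,12&6&2&0.69&13.1&10.2\\
\geq13&6&2&0.61&13.26&13.2\\\hline
\end{array}
\]
\end{table}

\begin{lemma}\label{lm:neargap}
Suppose that $b<4a$ and $a$ is sufficiently large. Then $t(b,a)\geq(5/3)^{a(b-a)}t(a,b)$.
\end{lemma}

\begin{proof}
Let $17\leq a\leq n<b$. Since $m_n\leq b<4(n+1)$, we have $\EE(L)<4$ in~\eqref{eq:step}. By Markov's inequality, $L\leq7$ with probability at least $1/2$, and in that event $m_n-2L\geq a-13$. Hence~\eqref{eq:step} and Lemma~\ref{lm:mono} give
\[
\frac{u(n+1)}{(n+1)\,u(n)}\geq\frac{\min\{\beta_{a-1}(a-13),\,\beta_{a-1}(a-12)\}}{8a}.
\]
The right side depends only on $a$. By Stirling's formula it is $(27/16+o(1))^a$, and so it exceeds $3(5/3)^a$ for large $a$. The lemma now follows from~\eqref{eq:chain}.
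\end{proof}

\subsection{The case $c<b$}
\ \vspace{1mm}

\begin{lemma}\label{lm:neargeneral}
Suppose that $a\geq7$, $c<b$ and $c<4d$. Then $t(a,b)<t(c,d)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:ratio}, it suffices to show that $(2\eta)^h\geq3+h/2$. Since $a+1\leq\min\{c,d\}$, we have $\eta\geq d/c$ and $\eta\geq4cd/(c+d)^2$. If $h=1$, then $d\geq2a$ by~\eqref{eq:cd}, and so $2\eta\geq4a/(a+1)\geq7/2$. If $h=2$, then $d\geq3a/2\geq c$ by~\eqref{eq:cd}, and so $(2\eta)^2\geq4$. If $3\leq h\leq7$, then $c\leq2a<2d$, whence $\eta\geq8/9$ and $(2\eta)^h\geq(16/9)^h>3+h/2$. If $h\geq8$, then $c<4d$ gives $\eta\geq16/25$, and $(2\eta)^h\geq(32/25)^h>3+h/2$.
\end{proof}

\section{Parameters far apart}\label{sec:far}

\begin{lemma}\label{lm:far}
Suppose that Hypothesis~$\ref{hy}$ holds and $c\geq4d$. Then $t(a,b)<t(c,d)$. If in addition $d$ is sufficiently large, then $2^{cd}\,t(a,b)<t(c,d)$.
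\end{lemma}

\begin{proof}
Let $x=c/d\geq4$, $E=\lfloor cd/2\rfloor$, $D=\binom d2$ and $D'=\binom{c+1}2-1$. A matrix in $\calS(b^a)$ is determined by its $\binom a2\leq D$ entries above the diagonal, whose sum is at most $E$. So Lemma~\ref{lm:three} gives
\[
t(a,b)<S(b^a)\leq\binom{E+D}{E}.
\]

There are $\binom{E+D'}{E}$ symmetric $c\times c$ matrices whose entries on and above the diagonal have sum $E$. Doubling the diagonal and then adding $cd-2E$ to the $(1,1)$-entry, we obtain equally many symmetric matrices with total sum $cd$. There are at most $R_c(cd)$ possibilities for their vector of row sums, and by Lemma~\ref{lm:Sconcave} each occurs at most $S(d^c)$ times. Since
\[
c!\,R_c(cd)\leq c\,(cd+c)^{c-1}\leq(d(d+1)x)^c,
\]
we deduce from Lemma~\ref{lm:Lim} that
\[
t(c,d)\geq\frac{S(d^c)}{c!}\geq(d(d+1)x)^{-c}\binom{E+D'}{E}.
\]

The quotient of the two binomial coefficients is $\prod_{i=1}^E(D'+i)/(D+i)$. As $\log((D'+i)/(D+i))$ is a convex function of $i$, the geometric mean of these $E$ factors is at least
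\[
\frac{2D'+E+1}{2D+E+1}\geq\frac{c^2+c-1+cd/2}{d^2-d+1+cd/2}\geq\frac{x(2x+1)}{x+2}\geq\frac{3x}{2}.
\]
Using $E\geq(cd-1)/2$, we obtain
\[
\frac{t(c,d)}{t(a,b)}>\frac{F^c}{\sqrt{3x/2}},\quad\text{where}\quad F=\frac{(3x/2)^{d/2}}{d(d+1)x}\geq\frac{6^{d/2}}{4d(d+1)}.
\]
The last expression equals $9/7$ at $d=6$, is increasing for $d\geq6$, and exceeds $(9/7)2^d$ for large $d$. Since $\sqrt{3x/2}\leq3x/2\leq c/4<(9/7)^c$, both assertions follow.
\end{proof}

Theorem~\ref{th:main} now follows from Lemmas~\ref{lm:small} and~\ref{lm:near} together with Lemma~\ref{lm:far} for $(c,d)=(b,a)$. Theorem~\ref{th:gap} follows from Lemmas~\ref{lm:neargap} and~\ref{lm:far}, and Theorem~\ref{th:general} from Lemmas~\ref{lm:neargeneral} and~\ref{lm:far}.

\end{document}
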